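\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hf}{\frac{1}{2}}
\newcommand{\thf}{\frac{3}{2}}

\begin{document}

\title[Level Crossings of the Affine Curvature]{Level Crossings of the Affine Curvature of Convex Equal-Area Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex equal-area polygon with at least six sides is known to have six sextactic edges. We prove that, unless the polygon is affinely regular, its affine curvature crosses one and the same level at least six times. This holds for all levels in an explicit interval, which is sharp at both ends. We also prove the corresponding theorem for smooth curves, and a converse in both settings. This determines which functions are affine curvatures of ovals and disproves a conjecture of Tabachnikov. We also show that the space of convex equal-area $n$-gons is diffeomorphic to $\R^{n-5}$, and hence connected, as conjectured by Craizer, Teixeira and da Silva.
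\end{abstract}

\maketitle

\section{Introduction}

A convex polygon is called equal-area if the area of the triangle spanned by three consecutive vertices does not depend on the vertices chosen (\cite{Harel}). Craizer, Teixeira and da Silva (\cite{CTS}) attached an affine curvature $\mu$ to each edge of such a polygon. They proved that, if there are at least six edges, at least six of them are sextactic, i.e., local extrema of $\mu$. This is a discrete form of the six vertices theorem of Mukhopadhyaya (\cite{Mukho}, see also \cite{GMO},\cite{OT}).

A count of extrema says nothing about their heights. The cyclic sequence $1,3,2,6,4,5$ has six extrema, but no constant lies below its three maxima and above its three minima. We say that a cyclic sequence, or a function on the circle, {\it crosses the level $c$ six times} if there are six places, in cyclic order, where it is alternately greater and smaller than $c$. We show that the affine curvature, unless it is constant, always has this property, and that there is no other restriction on the ordering of its values.

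We begin in section \ref{sec:polygons} with the space ${\mathcal T}_n$ of convex equal-area $n$-gons, which was conjectured in \cite{CTS} to be connected. We prove that it is diffeomorphic to $\R^{n-5}$. We then inscribe in each polygon a family of curves made of arcs of ellipses. They are elliptic versions of the quadratic B-splines of K\"aferb\"ock (\cite{Kafer}).

In section \ref{sec:curves} we prove that the affine curvature of an oval crosses six times every level strictly between the curvatures of its L\"owner and John ellipses. The closest earlier result that we know is Mukhopadhyaya's theorem on three inscribed and three circumscribed osculating conics, in the form given by Thorbergsson and Umehara (\cite{TU}). It provides three points of large curvature and three points of small curvature, but it does not assert that they alternate. For the Euclidean curvature, a level form of the four vertices theorem goes back to Hayashi (see \cite{Gugg}). Our use of the contact points of an extremal ellipse is modelled on Osserman's use of the circumscribed circle (\cite{Osserman}). The idea of counting special points by combining a curvature flow with Sturm's theorem is taken from Angenent (\cite{Ang99}).

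Section \ref{sec:main} contains the main theorem. Suppose that the polygon is not affinely regular and that its vertex triangles have area $1/2$. Let $J$ be the largest area of an ellipse contained in it, and $\Lambda$ the smallest area of an ellipse containing the midpoints of its sides. Then $J<\Lambda$, and $\mu$ crosses six times every level $c\in(0,4)$ with
$$
J<\frac{\pi\sqrt{4-c}}{2c^{3/2}}<\Lambda .
$$
Neither bound can be relaxed. We also give a level, crossed six times, that depends only on the area and the number of sides.

Finally, in section \ref{sec:converse} we prove the converse. Tabachnikov conjectured that every periodic function with at least six extrema is the affine curvature of some parameterized oval (\cite{Tab}, Problem 1). This turns out to be false, even for positive functions. A non-constant smooth function is such a curvature if and only if it crosses some positive level six times. The sufficiency is proved by the method of Gluck (\cite{Gluck},\cite{Tab}).

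\section{Review of some concepts of affine geometry of convex curves}

Here we fix the notation and state the known results that will be used. An {\it oval} is a closed convex $C^\infty$ curve of positive Euclidean curvature, oriented counterclockwise. We use the same name for the convex body that it bounds. Convex bodies have non-empty interior, and their convergence is in the Hausdorff metric.

\subsection*{Affine curvature}
Primes denote derivatives with respect to the affine arc-length $s$, so that $[\gamma',\gamma'']=1$ and $\gamma'''=-\mu\gamma'$, where $\mu$ is the affine curvature. An ellipse of area $\pi\kappa^{-3/2}$ has constant affine curvature $\kappa$. If an arc is the graph of a convex function $y=f(x)$, we call $u=(x')^2$, regarded as a function of $x$, its {\it profile}. Then
\begin{equation}\label{profile}
f_{xx}=u^{-3/2},\qquad u_x=2x'',\qquad u_{xx}=-2\mu .
\end{equation}
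The profile of the lower half of an ellipse of affine curvature $\kappa$ is a quadratic polynomial with leading coefficient $-\kappa$. It is positive exactly on the interior of the projection of the ellipse.

\subsection*{John and L\"owner ellipses}
For a convex body $K$, let $J(K)$ be the area of the largest ellipse contained in $K$ (the John ellipse), and $\Lambda(K)$ the area of the smallest ellipse containing $K$ (the L\"owner ellipse). Both depend continuously on $K$. If the unit disc is contained in $K$ (resp. contains $K$), it is the John (resp. L\"owner) ellipse if and only if there are finitely many contact points $e^{i\theta_j}$ and weights $m_j>0$ with
\begin{equation}\label{john}
\sum m_je^{i\theta_j}=\sum m_je^{2i\theta_j}=0 .
\end{equation}
Moreover, $K$ lies in its John ellipse dilated by a factor $2$ about its center (\cite{John},\cite{Ball}).

\subsection*{The affine heat flow}
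For every convex body $K$ there is a unique smooth family of ovals $K_t$, $0<t<T<\infty$, that moves by $\partial_t\gamma=\gamma''$, tends to $K$ as $t\to0$, and shrinks to a point as $t\to T$. If $K$ is an oval, the family is smooth up to $t=0$. The flow preserves inclusions (\cite{ST},\cite{And96}, and \cite{And00} for non-smooth $K$).

The body $\rho K$ evolves as $\rho K_{t/\rho^{4/3}}$. By squeezing between two such solutions, we see that $K^j\to K$ implies $K^j_t\to K_t$ for each $t<T$.

The affine curvature satisfies $\partial_t\mu=\frac13\mu''+\frac43\mu^2$ (\cite{ST}). For $\kappa>0$ we write
$$
\kappa(t)=\frac{\kappa}{1-\frac43\kappa t},\qquad 0\le t<\frac{3}{4\kappa},
$$
for the spatially constant solution. In a fixed parameter $\theta\in S^1$, the difference $w=\mu-\kappa(t)$ satisfies a linear equation with smooth coefficients,
\begin{equation}\label{linear}
w_t=a_2w_{\theta\theta}+a_1w_\theta+a_0w,\qquad a_2>0 .
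\end{equation}

\subsection*{Sturm's theorem}
Let $w$ solve \eqref{linear} on an open time interval, and suppose it is not identically zero. Then the number of zeros of $w(\cdot,t)$ is finite and non-increasing, and it drops whenever there is a multiple zero (\cite{Ang88}).

\subsection*{Trigonometric polynomials}
Let $\hh(\theta)=(1,\cos\theta,\sin\theta,\cos2\theta,\sin2\theta)$. A non-zero trigonometric polynomial of degree at most two has at most four zeros. Hence the values of $\hh$ at five distinct points are linearly independent, and so are its averages over five disjoint arcs or blocks of points.

\section{Convex Equal-Area Polygons}\label{sec:polygons}

\subsection{Basic definitions}

We follow the notation of \cite{CTS}. Let $P$ be a strictly convex polygon with vertices $P_1,\dots,P_n$, $n\ge5$, and indices modulo $n$. Denote its sides by $\vv_{i+\hf}=P_{i+1}-P_i$, their midpoints by $M_{i+\hf}$ and its area by $A$. Equal-area polygons will always be normalized by
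\begin{equation}\label{equalarea}
[\vv_{i-\hf},\vv_{i+\hf}]=1,\qquad 1\le i\le n .
\end{equation}
The affine normal is $\nn_i=\vv_{i+\hf}-\vv_{i-\hf}$. The affine curvature is defined by either of the equivalent relations
\begin{equation}\label{curv}
\nn_{i+1}-\nn_i=-\mu_{i+\hf}\vv_{i+\hf},\qquad P_{i+2}-P_{i-1}=(3-\mu_{i+\hf})\vv_{i+\hf}.
\end{equation}
It is constant if and only if $P$ is affinely regular (\cite{Harel},\cite{CTS}), and in that case its value is $4\sin^2(\pi/n)$.

Put $b_{i+\hf}=2-\mu_{i+\hf}=[\vv_{i-\hf},\vv_{i+\thf}]$, so that $\vv_{i-\hf}+\vv_{i+\thf}=b_{i+\hf}\vv_{i+\hf}$. By convexity, the numbers
$$
[\vv_{i+\hf},P_{i+3}-P_i]=1+b_{i+\thf},\qquad [\vv_{i-\hf},P_{i+3}-P_i]=(1+b_{i+\thf})\,b_{i+\hf}
$$
are positive. Thus $b_{i+\hf}>0$.

\subsection{The space of convex equal-area polygons}

Let ${\mathcal T}_n$ be the space of labelled convex equal-area $n$-gons modulo affine maps. Among the closed polygons satisfying \eqref{equalarea}, the convex ones are those of total turning $2\pi$, which is an open and closed condition. We identify ${\mathcal T}_n$ with the set of those for which $P_0=0$, $\vv_{\hf}=(1,0)$ and $\vv_{\thf}=(0,1)$.

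\begin{lemma}\label{lagrange}
Let $P$ be a convex equal-area polygon and $\eta\in\{0,1\}$. Suppose that
$$
\sum\lambda_i\,d[\vv_{i-\hf},\vv_{i+\hf}]=\eta\,dA
$$
at $P$, on the space of all closed $n$-gons. If $\eta=0$, all the $\lambda_i$ vanish. If $\eta=1$, then $P$ is affinely regular.
\end{lemma}

\begin{proof}
We have $dA=\sum[M_{i+\hf},d\vv_{i+\hf}]$, and the only constraint on the variations is $\sum d\vv_{i+\hf}=0$. So the hypothesis says that
\begin{equation}\label{multipliers}
\lambda_i\vv_{i-\hf}-\lambda_{i+1}\vv_{i+\thf}=\eta M_{i+\hf}+\mbox{constant}.
\end{equation}
Taking the determinant with $\vv_{i+\hf}$ and summing, we obtain $\sum\lambda_i=\eta A$. Subtracting two consecutive equations \eqref{multipliers} and expanding in the basis $\vv_{i-\hf},\vv_{i+\hf}$, we obtain
\begin{equation}\label{two}
\lambda_i+\lambda_{i+1}-\frac\eta2=\lambda_{i-1}b_{i-\hf},\qquad
\lambda_{i-1}+\lambda_i-\frac\eta2=\lambda_{i+1}b_{i+\hf}.
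\end{equation}
It follows that $\lambda_{i-1}b_{i-\hf}=\lambda_{i+2}b_{i+\thf}$ and that
$$
S_i:=\lambda_{i-1}+\lambda_i+\lambda_{i+1}-\frac\eta2=\lambda_{i-1}(1+b_{i-\hf})=\lambda_{i+1}(1+b_{i+\hf}).
$$
Since the $b$'s are positive, the sign of $\lambda_i$, which may be zero, has both periods $3$ and $2$. So it is constant. As $\sum\lambda_i=\eta A$, all the $\lambda_i$ vanish if $\eta=0$, and all are positive if $\eta=1$.

In the latter case, let $p=\max\lambda_i$ and $q=\min\lambda_i$. By \eqref{two}, $p+q>\hf$. Moreover
$$
\lambda_iS_i=\lambda_i\lambda_{i+1}(1+b_{i+\hf})=\lambda_{i+1}S_{i+1},
$$
so $\lambda_iS_i$ does not depend on $i$. Evaluating it at a maximum and at a minimum gives $p(p+2q-\hf)\le q(q+2p-\hf)$, that is, $(p-q)(p+q-\hf)\le0$. Hence $p=q$, and $\mu$ is constant by \eqref{two}.
\end{proof}

\begin{theorem}\label{space}
For $n\ge5$, the space ${\mathcal T}_n$ is a smooth manifold diffeomorphic to $\R^{n-5}$. The area has a unique critical point on it, the affinely regular polygon, where it attains its minimum $n/(8\sin^2(\pi/n))$.
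\end{theorem}

\begin{proof}
By lemma \ref{lagrange} with $\eta=0$, the equations \eqref{equalarea} are independent. So ${\mathcal T}_n$ is a manifold of dimension $2n-n-5$. By the case $\eta=1$, the only possible critical point of $A$ is the affinely regular polygon.

The sets $\{A\le C\}$ are compact. Indeed, if the John ellipse is made a disc by an area-preserving affine map, all sides have length at most $4\sqrt{C/\pi}$. This bounds the numbers $b_{i+\hf}$, which determine the point of ${\mathcal T}_n$. Thus $A$ has a minimum on each component, and there is only one component.

The flow of $-\mathrm{grad}\,A$, cut off outside $\{A\le C+1\}$, carries $\{A\le C\}$ in finite time into a coordinate ball around the minimum. So every compact subset of ${\mathcal T}_n$ lies in an open set diffeomorphic to $\R^{n-5}$. By the theorem of Brown and Stallings (see \cite{Milnor}), a manifold with this property is diffeomorphic to $\R^{n-5}$.
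\end{proof}

The lower bound for $A$ is not new: it is a case of an inequality of R\'enyi and Sulanke (see \cite{Gronchi}).

\subsection{Approximating a convex equal-area polygon by convex curves}

Fix $c=4\sin^2\varphi$, with $0<\varphi<\pi/2$, and put
\begin{equation}\label{ac}
r^2=\frac{\cos\varphi}{8\sin^3\varphi},\qquad a(c)=\pi r^2=\frac{\pi\sqrt{4-c}}{2c^{3/2}},\qquad \kappa=\left(\frac{\pi}{a(c)}\right)^{2/3}.
\end{equation}
The function $a(c)$ decreases from $\infty$ to $0$ on $(0,4)$.

On a circle of radius $r$, take an arc of angle $2\varphi$ and two tangent segments of length $2r\tan\varphi$ centered at its endpoints. The segments meet at a common endpoint, and their determinant is $4r^2\tan^2\varphi\sin2\varphi=1$. So an area-preserving affine map takes them to the two sides of $P$ at $P_i$. It takes the circle to an ellipse $I_i$ of area $a(c)$, tangent to these sides at their midpoints, with center
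$$
O_i=P_i+\frac1c\,\nn_i .
$$
The images of the arc, for $1\le i\le n$, form a closed convex curve. Denote by $K_c$ the body that it bounds, and by $M$ the convex hull of the midpoints. Then $M\subset K_c\subset P$, and
\begin{equation}\label{areaKc}
\mathrm{Area}(K_c)=A-nr^2(\tan\varphi-\varphi).
\end{equation}

At $M_{i+\hf}$ the two arcs have the same affine tangent, a positive multiple of $\vv_{i+\hf}$. Their affine normals are $\kappa(O_i-M_{i+\hf})$ and $\kappa(O_{i+1}-M_{i+\hf})$. By \eqref{curv}, the affine normal jumps by
\begin{equation}\label{jump}
\kappa(O_{i+1}-O_i)=\frac\kappa c\,(c-\mu_{i+\hf})\,\vv_{i+\hf}.
\end{equation}
In particular $I_i=I_{i+1}$ if and only if $\mu_{i+\hf}=c$.

\begin{lemma}\label{smoothing}
For every $\varepsilon>0$ there is an oval, $\varepsilon$-close to $K_c$, with $n$ disjoint arcs placed in order near the midpoints, whose affine curvature $\tilde\mu$ has the following properties. Outside these arcs, $|\tilde\mu-\kappa|<\varepsilon$. At each point of the arc near $M_{i+\hf}$, the difference $\tilde\mu-\kappa$ vanishes or has the sign of $\mu_{i+\hf}-c$.
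\end{lemma}

\begin{proof}
Write the curve near $M_{i+\hf}$ as a graph $y=f(x)$, $|x|\le\rho$, with the midpoint at $x=0$. By \eqref{profile} and \eqref{jump}, the function $U=u+\kappa x^2$ is continuous, and affine on each side of $0$. It is concave if $\mu_{i+\hf}\ge c$ and convex if $\mu_{i+\hf}\le c$.

Convolve $U$ with an even non-negative mollifier supported in $[-\eta,\eta]$, where $\eta<\rho/3$ is small. The result $\tilde U$ equals $U$ for $|x|\ge\eta$ and has the same concavity or convexity. Let $\tilde f$ be the function that equals $f$ for $x\le-\eta$ and has profile $\tilde U-\kappa x^2$. Its affine curvature has the required sign on $[-\eta,\eta]$.

For $x\ge\eta$, the difference $\tilde f-f$ is an affine function whose coefficients tend to $0$ with $\eta$. Multiply it by a fixed cut-off function, equal to $1$ for $x\le\rho/3$ and to $0$ for $x\ge2\rho/3$. This reconnects the graph to the original curve, with a change of affine curvature that tends to $0$ with $\eta$. Doing this at each midpoint gives the oval.
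\end{proof}

\begin{lemma}\label{nonempty}
For every convex polygon $P$ we have $J(P)\le\Lambda(M)$, with strict inequality unless $P$ is affinely regular.
\end{lemma}

\begin{proof}
We may assume that the L\"owner ellipse of $M$ is the unit disc $D$. Write the John ellipse of $P$ as $z+S(D)$, with $S$ symmetric and positive definite. Let $l_j$, $N_j$ and $M_j$ be the lengths, outer unit normals and midpoints of the sides. The divergence theorem gives
$$
A\,\mathrm{tr}\,S=\sum l_j\langle SM_j,N_j\rangle\le\sum l_j|SN_j|\le\sum l_j\langle M_j-z,N_j\rangle=2A .
$$
Hence $\det S\le1$. If equality holds, then $S$ is the identity and $M_j=N_j$ for all $j$. Thus every side touches the unit circle at its midpoint, and $P$ is regular.
\end{proof}

\section{Level crossings of the affine curvature of convex curves}\label{sec:curves}

\subsection{The John and L\"owner levels}

Consider the disc $D=\{x^2+(y-1)^2\le1\}$. To a point with $y>0$ we assign the parameter $\tau=x/y$. The point of $\partial D$ at oriented angle $\beta$ from the origin has parameter $\cot(\beta/2)$. The half-plane that supports $D$ at the point of parameter $\tau$ is
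$$
H_\tau=\{2\tau x+(1-\tau^2)y\le2\}.
$$

\begin{lemma}\label{junction}
Let $E$ be an ellipse of area $\pi$ in the upper half-plane, tangent to the $x$-axis at the origin, with Euclidean curvature $k$ there. Let $\tau_1\ge1/\sqrt3$ and $\tau_2\le-1/\sqrt3$. Then $E=D$ in each of the following cases:
\begin{itemize}
\item[(a)] $k\le1$ and $E\subset H_{\tau_1}\cap H_{\tau_2}$;
\item[(b)] $k\ge1$ and $E$ contains two points, with parameters $\tau_1$ and $\tau_2$, that are not in the interior of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
The ellipse $E$ is the image of $D$ under a map $(x,y)\mapsto(px+qy,y/p)$, where $k=p^{-3}$.

(a) Put $m=2q\tau+(1-\tau^2)/p$. The inclusion $E\subset H_\tau$ means that $m+\sqrt{4p^2\tau^2+m^2}\le2$, and this implies
$$
Q(\tau):=\left(p^2-\frac1p\right)\tau^2+2q\tau+\frac1p-1\le0 .
$$
Since $p\ge1$, $Q$ is convex, so $Q(\pm1/\sqrt3)\le0$. Adding these two inequalities gives $p^2+2/p\le3$. By the inequality of the means $p=1$, and then $q=0$.

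(b) A point with $y>0$ belongs to $E$ if and only if $p^{-3}(\tau-pq)^2+p\le2/y$. It is not interior to $D$ if and only if $2/y\le1+\tau^2$. So
$$
Q(\tau):=p^{-3}(\tau-pq)^2+p-1-\tau^2\le0
$$
at $\tau_1$ and $\tau_2$. Since $p\le1$, $Q$ is convex, so $Q(\pm1/\sqrt3)\le0$. Adding gives $p^{-3}+3p+3q^2/p\le4$, and again $p=1$, $q=0$.
\end{proof}

\begin{proposition}\label{extreme}
Let $K$ be an oval such that $\mu-\kappa$ has finitely many zeros. If $\pi\kappa^{-3/2}$ equals $J(K)$ or $\Lambda(K)$, then $\mu$ crosses the level $\kappa$ six times.
\end{proposition}

\begin{proof}
We may assume that $\kappa=1$ and that the extremal ellipse is a unit disc $D$. Put $\sigma=1$ if $D$ is the John ellipse and $\sigma=-1$ if it is the L\"owner ellipse. Let $z_1,\dots,z_k$ be contact points as in \eqref{john}, in cyclic order.

The function $\cos\theta+\cos2\theta$ is negative for $\pi/3<|\theta|<\pi$ and vanishes at $\pi$. If the arc $|\theta|\le\pi/3$ contained no $z_j$, then \eqref{john} would force all the $z_j$ to be at $\theta=\pi$, which contradicts \eqref{john}. The same holds for any rotated arc. So consecutive contact points are at angular distance at most $2\pi/3$, and $k\ge3$.

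Fix $j$ and make the chord $z_jz_{j+1}$ horizontal, with the arcs of $\partial K$ and $\partial D$ from $z_j$ to $z_{j+1}$ below it. These arcs are graphs of convex functions $f$ and $f_D$ over an interval $[x_0,x_1]$, with the same values and slopes at both ends. Let $u$ and $u_D$ be their profiles, and put $d=\sigma(u-u_D)$. By \eqref{profile},
$$
d_{xx}=-2\sigma(\mu-1),\qquad \int_{x_0}^{x_1}\left(u^{-3/2}-u_D^{-3/2}\right)dx=0 .
$$
The inclusion between $D$ and $K$ gives $d\ge0$ at $x_0$ and $x_1$. Since $d$ is not identically zero, it has a negative absolute minimum at an interior point $\xi$. Let $Y_j$ be the point of $\partial K$ over $\xi$. The zeros of $d_{xx}$ are isolated, so $\sigma(\mu-1)<0$ in a punctured neighborhood of $Y_j$.

It is now enough to find, for each $j$, a point between $Y_{j-1}$ and $Y_j$ where $\sigma(\mu-1)>0$. Suppose that there is none. Let $E$ be the ellipse
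$$
s\mapsto z_j+\sin s\;\gamma'+(1-\cos s)\,\gamma'',
$$
where $\gamma'$ and $\gamma''$ are the affine tangent and normal of $\partial K$ at $z_j$. It has area $\pi$, and the same Euclidean curvature as $\partial K$ at $z_j$. This curvature is at most $1$ if $\sigma=1$ and at least $1$ if $\sigma=-1$.

By \eqref{profile}, the profile of $E$ is $u_E=u_D+\sigma\ell$, where $\ell$ is the tangent line of $d$ at $x_0$. By our assumption $d$ is convex on $[x_0,\xi]$, so $\ell\le d$ there. In particular $\ell(\xi)<0\le\ell(x_0)$. Thus $\ell$ is decreasing and $E\ne D$. For $x\ge\xi$ we get $\ell(x)\le d(\xi)\le d(x)$. Therefore
$$
\sigma(u-u_E)\ge0\quad\mbox{on }[x_0,x_1].
$$
Let $g$ be the function whose graph is the lower half of $E$. It has the same value and slope as $f$ at $x_0$.

If $\sigma=1$, then $g_{xx}\ge f_{xx}$ wherever both are defined. Since $g_x\to\infty$ at the right end of its domain, there is $\bar x\in[x_0,x_1]$ with $g_x(\bar x)=f_x(x_1)$, and $g(\bar x)\ge f(\bar x)$. Hence $E$ lies in the half-plane that supports $K$ and $D$ at $z_{j+1}$. The symmetric argument on the preceding arc gives the same at $z_{j-1}$. By lemma \ref{junction}(a), with $z_j$ as the origin, $E=D$. This is a contradiction.

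If $\sigma=-1$, then $u_E\ge u>0$, so $g$ is defined on $[x_0,x_1]$ and $g(x_1)\le f(x_1)$. The point $(x_1,g(x_1))$ of $E$ is not interior to $D$. It lies on the line $z_jz_{j+1}$ or on the same side of it as the arc. So, in the coordinates of lemma \ref{junction} with origin $z_j$, its parameter is at least $\cot(\pi/3)=1/\sqrt3$. The preceding arc gives in the same way a point with parameter at most $-1/\sqrt3$. By lemma \ref{junction}(b), $E=D$, again a contradiction.
\end{proof}

\subsection{Intermediate levels}

We say that a function {\it crosses the interval $[\kappa_-,\kappa_+]$ six times} if there are six points, in cyclic order, where it is alternately greater than $\kappa_+$ and smaller than $\kappa_-$. The next lemma is a standard nodal domain argument.

\begin{lemma}\label{backwards}
Let $K$ be an oval and $0<\kappa_-\le\kappa_+$. If the affine curvature of $K_t$ crosses $[\kappa_-(t),\kappa_+(t)]$ six times, then that of $K$ crosses $[\kappa_-,\kappa_+]$ six times.
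\end{lemma}

\begin{proof}
On the annulus $S^1\times[0,t]$, the functions $w_+=\mu-\kappa_+(\cdot)$ and $w_-=\kappa_-(\cdot)-\mu$ satisfy equations of the form \eqref{linear}. The sets $\{w_+>0\}$ and $\{w_->0\}$ are disjoint. Every component of either set meets $S^1\times\{0\}$. Otherwise $e^{-Ct}w_\pm$, with $C>\max a_0$, would attain a positive maximum over the component at a positive time, which contradicts \eqref{linear}.

So we can join each of the six points to $S^1\times\{0\}$ by a simple path in its own set. We choose paths with distinct endpoints that meet the boundary of the annulus only at their ends. Paths in different sets are disjoint. If two paths in the same set met, their union would separate a starting point in the other set from $S^1\times\{0\}$, which is impossible. Hence the six paths are disjoint, and their endpoints have the same cyclic order at both ends.
\end{proof}

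\begin{lemma}\label{semicont}
Let the ovals $K^j$ converge to an oval $K$, and suppose that $\mu>\kappa$ at a point $z\in\partial K$. Then, for large $j$, the affine curvature of $K^j$ is greater than $\kappa$ at some point as close to $z$ as we wish. The same holds for the reverse inequality.
\end{lemma}

\begin{proof}
Write the curves near $z$ as graphs of $f$ and $f_j$, with profiles $u$ and $u_j$. On a small interval, $u+\kappa x^2$ is strictly concave. So there is an affine function $\ell$, with $\ell-\kappa x^2>0$ on this interval, such that $u+\kappa x^2-\ell$ has signs $-,+,-$ on three successive subintervals.

By convexity, the slopes of $f_j$ converge to those of $f$. So the integrals of $u_j^{-3/2}$ over the subintervals converge to those of $u^{-3/2}$. Comparing them with the integrals of $(\ell-\kappa x^2)^{-3/2}$, we see that for large $j$ the function $u_j+\kappa x^2-\ell$ also takes the signs $-,+,-$ in this order. Hence its second derivative is negative somewhere, and \eqref{profile} gives the claim. The other case is analogous.
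\end{proof}

\begin{theorem}\label{stable}
Let $K$ be any convex body and let $\kappa>0$ satisfy
$$
J(K)<\pi\kappa^{-3/2}<\Lambda(K).
$$
Then there is $\delta>0$ such that the affine curvature of every oval sufficiently close to $K$ crosses $[\kappa-\delta,\kappa+\delta]$ six times.
\end{theorem}

\begin{proof}
We claim that, for some $t>0$, the affine curvature of $K_t$ crosses $\kappa(t)$ six times. Suppose not. For small $t$ we have
\begin{equation}\label{between}
J(K_t)<\pi\kappa(t)^{-3/2}<\Lambda(K_t).
\end{equation}
So $K_t$ is not an ellipse, and $w=\mu-\kappa(t)$ is not identically zero. By Sturm's theorem we can choose a time $t_0>0$ at which \eqref{between} holds and all zeros of $w$ are simple. By our assumption there are at most four of them.

These properties at $t_0$ persist under a small change of $\kappa$. So there is $\tilde\kappa$ that has them and satisfies $3/(4\tilde\kappa)\ne T$. By Sturm's theorem, $\mu-\tilde\kappa(t)$ has at most four zeros for all $t\ge t_0$.

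If $T<3/(4\tilde\kappa)$, then $\Lambda(K_t)\to0$ as $t\to T$, while $\pi\tilde\kappa(t)^{-3/2}$ stays away from zero. If $T>3/(4\tilde\kappa)$, then $\pi\tilde\kappa(t)^{-3/2}$ tends to zero while $J(K_t)$ stays away from zero. In both cases there is a time $t_1>t_0$ at which $\pi\tilde\kappa(t_1)^{-3/2}$ equals $J(K_{t_1})$ or $\Lambda(K_{t_1})$. Proposition \ref{extreme} then gives at least six zeros. This contradiction proves the claim.

Fix $t$ as in the claim and put $\kappa_\pm=\kappa\pm\delta$. For small $\delta$, the affine curvature of $K_t$ crosses $[\kappa_-(t),\kappa_+(t)]$ six times. If $\tilde K$ is an oval close to $K$, then $\tilde K_t$ is close to $K_t$, and it has the same property by lemma \ref{semicont}. The theorem now follows from lemma \ref{backwards}.
\end{proof}

If $K$ is not an ellipse, its area lies strictly between $J(K)$ and $\Lambda(K)$. So we obtain:

\begin{corollary}\label{smoothcor}
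Let $K$ be an oval of area $A$ that is not an ellipse. Its affine curvature crosses six times every level strictly between $(\pi/\Lambda(K))^{2/3}$ and $(\pi/J(K))^{2/3}$, and in particular the level $(\pi/A)^{2/3}$.
\end{corollary}

\section{The six crossings theorem}\label{sec:main}

\subsection{Levels crossed six times}

Recall that $M$ is the convex hull of the midpoints of the sides, and that $a(c)$ is defined by \eqref{ac}.

\begin{lemma}\label{transfer}
If $J(K_c)<a(c)<\Lambda(K_c)$, then the affine curvature of $P$ crosses the level $c$ six times.
\end{lemma}

\begin{proof}
Apply theorem \ref{stable} to $K_c$, with $\kappa$ as in \eqref{ac}. For small $\varepsilon<\delta$, the affine curvature of the oval of lemma \ref{smoothing} crosses $[\kappa-\delta,\kappa+\delta]$ six times. The six points lie in the $n$ distinguished arcs. On each of these arcs $\tilde\mu-\kappa$ does not change sign, so the points lie in six different arcs. At the corresponding edges, $\mu-c$ is alternately positive and negative.
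\end{proof}

\begin{theorem}\label{main}
Let $P$ be a convex equal-area polygon that is not affinely regular. The levels $c\in(0,4)$ satisfying
\begin{equation}\label{range}
J(P)<\frac{\pi\sqrt{4-c}}{2c^{3/2}}<\Lambda(M)
\end{equation}
form a non-empty open interval, and the affine curvature of $P$ crosses each of them six times.
\end{theorem}

\begin{proof}
The interval is non-empty by lemma \ref{nonempty}. Since $M\subset K_c\subset P$, we have $J(K_c)\le J(P)$ and $\Lambda(M)\le\Lambda(K_c)$. So lemma \ref{transfer} applies.
\end{proof}

Each block of consecutive edges with $\mu>c$ contains a local maximum of $\mu$, and each block with $\mu<c$ contains a local minimum. Thus theorem \ref{main} contains the six sextactic edges theorem of \cite{CTS}. The next corollary is the discrete counterpart of the level $(\pi/A)^{2/3}$.

\begin{corollary}\label{arealevel}
Let $P$ be a convex equal-area $n$-gon of area $A$ that is not affinely regular. The equation
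\begin{equation}\label{areaeq}
8A\sin^2\varphi=n+(\pi-n\varphi)\cot\varphi
\end{equation}
has a unique solution in $(0,\pi/n)$, and the affine curvature of $P$ crosses the level $c=4\sin^2\varphi$ six times.
\end{corollary}

\begin{proof}
On $(0,\pi/n]$ the left side increases, while the right side decreases from $\infty$ to $n$. By theorem \ref{space}, the left side is greater than $n$ at $\pi/n$. This gives a unique solution. By \eqref{ac} and \eqref{areaKc}, equation \eqref{areaeq} says that $\mathrm{Area}(K_c)=a(c)$. Since $\mu$ is not constant, \eqref{jump} shows that $K_c$ is not an ellipse. Hence $J(K_c)<a(c)<\Lambda(K_c)$, and lemma \ref{transfer} applies.
\end{proof}

\subsection{Sharpness of the interval}

Put $\ee(\theta)=(\cos\theta,\sin\theta)$ and $\ee^\perp(\theta)=(-\sin\theta,\cos\theta)$. The infinitesimal shear along the tangent line of the unit circle at $\ee(\theta)$ is the vector field
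$$
X\mapsto\zeta_\theta(X)=\bigl(1-\langle X,\ee(\theta)\rangle\bigr)\,\ee^\perp(\theta).
$$
As functions of $\theta$, its coefficients span the trigonometric polynomials of degree at most two. So $\zeta_\theta=B\hh(\theta)$, where $B$ is a linear isomorphism from $\R^5$ onto the Lie algebra of the group of area-preserving affine maps.

For $g=(g_{j+\hf})\in\R^n$, define the {\it moment} of $g$ as $\sum_j g_{j+\hf}\,\hh(2\pi j/n)\in\R^5$.

\begin{lemma}\label{deform}
Let $V\subset\R^n$ be a subspace that the moment maps onto $\R^5$, and let $g\in V$ have zero moment. Then there is a smooth family of convex equal-area $n$-gons, defined for small $|\tau|$ and affinely regular for $\tau=0$, such that $\mu-4\sin^2(\pi/n)$ belongs to $V$ and equals $\tau g+O(\tau^2)$.
\end{lemma}

\begin{proof}
Fix three consecutive vertices $P_{-1},P_0,P_1$ of the regular polygon. Given $\mu\in\R^n$, define $P_2,\dots,P_{n+1}$ by the second relation in \eqref{curv}. Let $\Phi(\mu)$ be the area-preserving affine map that takes $(P_{-1},P_0,P_1)$ to $(P_{n-1},P_n,P_{n+1})$. If $\Phi(\mu)$ is the identity and $\mu$ is close to $4\sin^2(\pi/n)$, we obtain a convex equal-area $n$-gon with curvature $\mu$.

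Increasing $\mu_{j+\hf}$ by $\varepsilon$ moves all the vertices after $P_{j-1}$ by the shear
$$
X\mapsto X-\varepsilon[\vv_{j+\hf},X-P_j]\,\vv_{j+\hf}.
$$
Use coordinates in which the midpoints of the regular polygon are $\ee(2\pi j/n)$. Then the differential of $\Phi$ at the regular polygon is a non-zero multiple of $B$ composed with the moment. So $\Phi$ is a submersion there when restricted to the directions in $V$. The lemma follows from the implicit function theorem.
\end{proof}

\begin{proposition}\label{sharp}
Let $n=3m\ge15$. There are a convex equal-area $n$-gon, not affinely regular, and a level $c$ with $a(c)=\Lambda(M)$, such that no level $c'\le c$ close to $c$ is crossed six times. There is also such a polygon with $a(c)=J(P)$, for which no level $c'\ge c$ close to $c$ is crossed six times.
\end{proposition}

\begin{proof}
Let $V$ be the space of sequences that are constant outside five fixed consecutive edges. With $\theta=2\pi/n$, let $g^0\in V$ vanish outside these edges and take on them the coefficients of
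$$
(z^2-2z\cos\theta+1)(z^2-2z\cos2\theta+1).
$$
Their signs are $+,-,+,-,+$. Subtracting from $g^0$ its mean, we obtain $g\in V$ with zero moment. By lemma \ref{deform} there are polygons with $\mu$ equal to a constant $c=c(\tau)$ on the other $n-5$ edges, and with $\mu-c=\tau g^0+O(\tau^2)$.

By \eqref{jump}, a single ellipse $I$ of area $a(c)$ touches $n-3$ consecutive sides at their midpoints. Since $m\ge5$, these include two distinct triples of sides of the form $j,j+m,j+2m$. Map $I$ to the unit disc. For $\tau=0$, the six contact points satisfy \eqref{john} with equal weights, and the six vectors $(e^{i\theta_j},e^{2i\theta_j})$ span $\R^4$. So \eqref{john} still holds with positive weights for small $\tau$. Thus $I$ is the John ellipse of the hexagon bounded by the six tangent lines, and the L\"owner ellipse of the convex hull of the six midpoints. Hence
$$
J(P)\le a(c)\le\Lambda(M).
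$$

Let $\tau>0$ be small. For $c'\le c$ close to $c$, we have $\mu<c'$ at only two edges, so $c'$ is not crossed six times. If $a(c)<\Lambda(M)$, the levels slightly below $c$ would satisfy \eqref{range}, which contradicts theorem \ref{main}. So $a(c)=\Lambda(M)$.

For $\tau<0$ and $c'\ge c$ close to $c$, we have $\mu>c'$ at only two edges. The same argument gives $a(c)=J(P)$.
\end{proof}

\section{A converse of the six vertices theorem}\label{sec:converse}

The discrete counterpart of a reparameterization is the repetition of values. We say that a cyclic sequence $f_1,\dots,f_m$ of distinct real numbers, $m\ge2$, is {\it realized} by a polygon if the edges split into $m$ successive blocks, $\mu$ is constant on each block, and these $m$ constants are ordered in the same way as the $f_j$. The number of sides is not prescribed.

\begin{theorem}\label{convdiscrete}
A cyclic sequence of $m\ge2$ distinct numbers is realized by a convex equal-area polygon if and only if it crosses some level six times.
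\end{theorem}

\begin{theorem}\label{convsmooth}
Let $f$ be a smooth function on the circle. There is a parameterized oval $\gamma$ whose affine curvature at $\gamma(x)$ is $f(x)$ if and only if $f$ is a positive constant or crosses some positive level six times.
\end{theorem}

In particular, a smooth positive function whose successive extreme values are $1,3,2,6,4,5$ is not the affine curvature of any oval, even after being scaled or shifted by a constant. This disproves the conjecture in \cite{Tab}.

The necessity in the two theorems is given by theorem \ref{main} and corollary \ref{smoothcor}. It remains to prove the sufficiency.

\begin{proof}[Proof of theorem \ref{convdiscrete}]
We may assume that the level differs from all the $f_j$. Let $f_{j_1},\dots,f_{j_6}$ be alternately above and below it. Consider the equation
$$
\sum_{k=1}^6g_{j_k}\int_{\theta_{k-1}}^{\theta_k}\hh(\theta)\,d\theta=0,\qquad \theta_0=0,\quad\theta_6=2\pi .
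$$
For $g_{j_k}=(-1)^{k+1}$ it has the solution $\theta_k=k\pi/3$. The derivatives with respect to $\theta_1,\dots,\theta_5$ are $\pm2\hh(\theta_k)$, which are independent. So the equation remains solvable for nearby values of the $g_{j_k}$. Fix numbers $g_1,\dots,g_m$, ordered as the $f_j$, close to $1$ when $f_j$ is above the level and close to $-1$ otherwise. Fix also a corresponding solution $\theta_k$.

For large $n$, split the points $2\pi j/n$ into $m$ successive blocks. The block $j_k$ fills the arc $[\theta_{k-1},\theta_k]$ up to $O(1/n)$, and the other blocks are single points. Let $V$ be the space of sequences that are constant on each block. The moment of the sequence $g\in V$ with values $g_j$, divided by $n$, is $O(1/n)$.

The sums of $\hh$ over five of the long blocks, divided by $n$, converge to independent vectors. So the moment maps $V$ onto $\R^5$, and a change of size $O(1/n)$ in five of the values makes the moment of $g$ zero. For large $n$ this does not alter the ordering of the values. Lemma \ref{deform}, with small $\tau>0$, gives the polygon.
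\end{proof}

\begin{proof}[Proof of theorem \ref{convsmooth}]
Positive constants correspond to ellipses. In the other case, we may assume after a homothety that the level is $1$.

For a bounded function $\nu$ on $[0,2\pi]$, solve $\gamma'''=-(1+\nu)\gamma'$ with the initial data of the unit circle $\ee(s)$. Let $\Phi(\nu)$ be the area-preserving affine map that takes the frame $(\gamma,\gamma',\gamma'')$ at $0$ to the frame at $2\pi$. For small $\|\nu\|_{L^1}$, variation of constants gives
\begin{equation}\label{monodromy}
\log\Phi(\nu)=-\int_0^{2\pi}\nu(s)\zeta_s\,ds+O(\|\nu\|_{L^1}^2)=-B\int_0^{2\pi}\nu\hh\,ds+O(\|\nu\|_{L^1}^2).
\end{equation}

By hypothesis there are $\delta>0$ and twelve points $x_1,\dots,x_{12}$, in cyclic order, where $f-1$ takes the values $-\delta,0,\delta,0$ repeated three times. Let $W\subset\R^5$ be the closed ball of radius $\hf$ around $(1,\dots,1)$. Put $w_6=1$ and $s_k=(2k-1)\pi/6$. For $w\in W$ and small $\varepsilon>0$, let $\nu_w$ equal $(-1)^k\delta$ on $[s_k,s_k+\varepsilon w_k]$, $1\le k\le6$, and zero elsewhere. Since $\sum(-1)^k\hh(s_k)=0$,
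\begin{equation}\label{stepmoment}
\int_0^{2\pi}\nu_w\hh\,ds=\varepsilon\delta\sum_{k=1}^5(-1)^k(w_k-1)\hh(s_k)+O(\varepsilon^2).
\end{equation}

Let $l_1(w),\dots,l_{12}(w)$ be the lengths of the arcs of the circle on which $\nu_w$ is constant, starting at $s_1$. Let $\chi_j\ge0$ be smooth functions of integral $1$ supported near $x_j$. Define a diffeomorphism $s\mapsto x_w(s)$ of $\R/2\pi\mathbb{Z}$ by
$$
\frac{ds}{dx}=\eta+(1-\eta)\sum_{j=1}^{12}l_j(w)\chi_j(x),
$$
with $x_w(s_1)$ a fixed point between $x_{12}$ and $x_1$. It depends continuously on $w$. If $\eta>0$ and the supports of the $\chi_j$ are small enough, then
$$
\|f\circ x_w-1-\nu_w\|_{L^1}\le\varepsilon^2\quad\mbox{for all }w\in W .
$$

By \eqref{monodromy} and \eqref{stepmoment}, the continuous map
$$
w\mapsto-(\varepsilon\delta)^{-1}B^{-1}\log\Phi(f\circ x_w-1)
$$
differs by $O(\varepsilon)$, uniformly on $W$, from an affine isomorphism that vanishes at the center of $W$. By Brouwer's theorem, it has a zero $w$ when $\varepsilon$ is small. The corresponding curve is smooth, closed and locally convex, with affine curvature $f\circ x_w$. It is $C^1$-close to the unit circle, so it is an oval. Parameterizing it by $x$ completes the proof.
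\end{proof}

\begin{thebibliography}{99}

\bibitem{And96} B. Andrews, {\it Contraction of convex hypersurfaces by their affine normal}, J. Differential Geom. 43 (1996), 207--230.

\bibitem{And00} B. Andrews, {\it Motion of hypersurfaces by Gauss curvature}, Pacific J. Math. 195 (2000), 1--34.

\bibitem{Ang88} S. Angenent, {\it The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{Ang99} S. Angenent, {\it Inflection points, extatic points and curve shortening}, in Hamiltonian Systems with Three or More Degrees of Freedom (S'Agar\'o, 1995), Kluwer, 1999, 3--10.

\bibitem{Ball} K. Ball, {\it Ellipsoids of maximal volume in convex bodies}, Geom. Dedicata 41 (1992), 241--250.

\bibitem{CTS} M. Craizer, R. C. Teixeira and M. A. H. B. da Silva, {\it Affine properties of convex equal-area polygons}, Discrete Comput. Geom. 48 (2012), 580--595; arXiv:1103.2722.

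\bibitem{Gluck} H. Gluck, {\it The converse to the four vertex theorem}, Enseign. Math. 17 (1971), 295--309.

\bibitem{Gronchi} P. Gronchi and M. Longinetti, {\it Affinely regular polygons as extremals of area functionals}, Discrete Comput. Geom. 39 (2008), 273--297.

\bibitem{Gugg} H. Guggenheimer, {\it Notes on geometry}, Arch. Math. (Brno) 5 (1969), 125--130.

\bibitem{GMO} L. Guieu, E. Mourre and V. Ovsienko, {\it Theorem on six vertices of a plane curve via Sturm theory}, in The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997, 257--266.

\bibitem{Harel} G. Harel and J. M. Rabin, {\it Polygons whose vertex triangles have equal area}, Amer. Math. Monthly 110 (2003), 606--619.

\bibitem{John} F. John, {\it Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem{Kafer} F. K\"aferb\"ock, {\it Affine arc length polylines and curvature continuous uniform B-splines}, Comput. Aided Geom. Design 31 (2014), 331--344.

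\bibitem{Milnor} J. Milnor, {\it Differential topology}, in Lectures on Modern Mathematics, Vol. II, Wiley, 1964, 165--183.

\bibitem{Mukho} S. Mukhopadhyaya, {\it New methods in the geometry of a plane arc}, Bull. Calcutta Math. Soc. 1 (1909), 31--37.

\bibitem{Osserman} R. Osserman, {\it The four-or-more vertex theorem}, Amer. Math. Monthly 92 (1985), 332--337.

\bibitem{OT} V. Ovsienko and S. Tabachnikov, {\it Projective geometry of polygons and discrete 4-vertex and 6-vertex theorems}, Enseign. Math. 47 (2001), 3--19.

\bibitem{ST} G. Sapiro and A. Tannenbaum, {\it On affine plane curve evolution}, J. Funct. Anal. 119 (1994), 79--120.

\bibitem{Tab} S. Tabachnikov, {\it Converse Sturm--Hurwitz--Kellogg theorem and related results}, J. Fixed Point Theory Appl. 3 (2008), 121--130; arXiv:0710.5902.

\bibitem{TU} G. Thorbergsson and M. Umehara, {\it Sextactic points on a simple closed curve}, Nagoya Math. J. 167 (2002), 55--94.

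\end{thebibliography}

\end{document}
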